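\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\mt}{\mathbb T^n}
\newcommand{\mf}{\mathscr F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
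\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Electro-rheological fluids across the critical exponent]{Martingale solutions for electro-rheological fluids whose random exponent crosses the critical value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic equations of an electro-rheological fluid on the torus in dimension $n=2,3$, with random data, multiplicative noise and a random exponent $p=p(\omega,t,x)$. We prove that a weak martingale solution exists for every continuous exponent with $1<p^-\le p\le p^+<\infty$ and all data of finite mean energy. No modulus of continuity and no relation between $p^-$ and $p^+$ is needed. In three dimensions the exponent may pass through the value $\frac65$, at which the energy estimate stops giving compactness of the convective term. It may also jump over this value along moving, possibly fractal, interfaces. The proof prevents concentration by a hierarchy of Hill vortices steered by the flow itself.
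\end{abstract}

\subjclass[2020]{60H15, 35R60, 76A05, 76D03, 35Q35}
\keywords{Electro-rheological fluids, martingale solution, random variable exponent, Hill's vortex}
\maketitle

\section{Introduction}

The viscosity of an electro-rheological fluid responds so strongly to an electric field that even the growth rate of the stress changes. In the model of Rajagopal and R\r{u}\v{z}i\v{c}ka \cite{RR} this is expressed by a power law whose exponent depends on the field strength, and hence on time and space. If the field is random, so is the exponent. This led Breit and Gmeineder \cite{BG} to the system
\begin{equation}\label{eq:sys}
\mathrm dv=\big[\Div S_p(\ep(v))-\Div(v\otimes v)-\nabla\pi+f\big]\dd t+\Phi(v)\dd W,\qquad \Div v=0,\qquad v(0)=v_0
\end{equation}
in $Q=(0,T)\times\mt$, $n=2,3$. Here $v$ is the velocity, $\ep(v)$ its symmetric gradient, $\pi$ the pressure, $f$ a body force and $W$ a cylindrical Wiener process. The stress is
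\[
S_p(\xi)=\mu(1+|\xi|)^{p-2}\xi,\qquad\mu>0,
\]
and the exponent $p=p(\omega,t,x)$ obeys deterministic bounds
\begin{equation}\label{eq:p}
1<p^-\le p\le p^+<\infty .
\end{equation}
The main theorem of \cite{BG} gives a weak martingale solution if
\begin{equation}\label{eq:old}
\frac{3n}{n+2}<p^-\le p^+<\frac{n+2}{n}\,p^- .
\end{equation}
It also requires that $p$ is Lipschitz in space and $\log$-H\"older in space-time, and that $v_0$ and $f$ have one spatial derivative in $L^2$.

For deterministic flows with variable exponent, existence under the bound $p^->\frac{3n}{n+2}$ goes back to Zhikov \cite{Zh} and Pastukhova \cite{Pa}, who also restrict $p^+$. Kaltenbach \cite{Ka} removed the latter restriction for $\log$-H\"older exponents. Exponents that are discontinuous in time are treated in \cite{BGSW} for $p^-\ge\frac{3n+2}{n+2}$. An overview is given in \cite[Section 1.1]{BK}.

More is known for constant $p$. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $p>\frac{2n}{n+2}$, and Breit \cite{Br} obtained martingale solutions for $p>\frac{2n+2}{n+2}$. For $p\le\frac{2n}{n+2}$ the energy estimate no longer excludes concentration of $v\otimes v$. Burczak, Modena and Sz\'ekelyhidi \cite{BMS} constructed solutions with finite dissipation for $p<\frac{2n}{n+2}$ by convex integration; see \cite{LZ,Be} for stochastic versions. Thus compactness is used above the critical value $\frac{2n}{n+2}$ and convex integration below it. A variable exponent may lie on both sides of this value, and may equal it on a complicated set.

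We show that for continuous exponents \eqref{eq:p} alone implies the existence of a weak martingale solution, with the energy estimate of \cite{BG} and for data in $L^2$; see Theorem~\ref{thm:main}. The solution concept of \cite{BG} presupposes a continuous exponent, so this is the whole range of that model. Theorem~\ref{thm:main2} covers many discontinuous exponents as well. We know of no published existence result in the energy class for exponents that cross the critical value, even without noise.

Our approach is to write the approximate velocity as $v=u+\sum_qw_q$. At each time, $w_q$ is a single, very small Hill vortex, located where $p$ is below or slightly above $\frac65$. A travelling vortex exerts a stress on $u$. We always send it along the segment on which $u$ is compressed most strongly, so that this stress removes energy from $u$. The additional dissipation prevents concentration. It also dominates the errors caused by the next larger vortex, so no Reynolds stress has to be cancelled. Everything follows from one pathwise energy estimate for $u$. The viscous cost of the vortices stays finite slightly beyond $p=\frac65$, where the viscosity itself already gives compactness. This overlap allows the exponent to cross the critical value.

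The idea of passing the critical Sobolev scaling with a single exact travelling vortex is due to Bru\`e, Colombo and Kumar \cite{BCK}, who treat the planar Euler equations. Nguyen and Wang \cite{NW} carried it over to the three-dimensional Navier--Stokes equations, using Hill's vortex \cite{Hi}. We take this building block from these works and replace their iteration by a feedback rule. To identify the stress in the limit we combine Minty's Cayley transform with truncation and singular integral estimates in the spirit of \cite{FM}, and with a commutation argument as in \cite{Ta}. The final stochastic compactness argument follows \cite{FG,BG}.

Section~\ref{sec:frame} contains the setting and the main results. In Section~\ref{sec:approx} we construct the approximate solutions and prove uniform estimates. In Section~\ref{sec:weak} we show compactness of their symmetric gradients and pass to the limit.

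\section{Framework and Main Results}\label{sec:frame}

\subsection{Function Space Setup}
Let $\mt=\R^n/\Z^n$ with $n\in\{2,3\}$. The norms of $L^s(\mt)$ and $W^{j,2}(\mt)$ are written $\|\cdot\|_s$ and $\|\cdot\|_{j,2}$, and $(\cdot,\cdot)$ is the inner product of $L^2(\mt)$. The subscript $\Div$ indicates solenoidal fields, $\cP$ is the Leray projection, and $s'=s/(s-1)$. We put
\[
m=\max\{4,\lceil p^+\rceil\},\qquad \gamma(s)=1+\frac n2-\frac ns .
\]
Thus $\gamma(s)>0$ exactly when $s>\frac{2n}{n+2}$. The map $S_p$ is strictly monotone, and $S_m$ is strongly monotone with constant $\mu$. For $1<p\le s\le m$ we have
\begin{equation}\label{eq:S}
|\xi|^p\le1+\tfrac2\mu S_p(\xi):\xi,\qquad |S_p(\xi)|^{s'}\le c(\mu,s)\big(1+S_p(\xi):\xi\big).
\end{equation}
As usual, $\xi\in L^{p(\cdot)}(Q)$ means that $\int_Q|\xi|^{p}\dd x\dd t<\infty$.

\subsection{Probability Setup}
A stochastic basis $(\Omega,\mf,(\mf_t),\PP)$ always has a complete right-continuous filtration. The process $W$ is a cylindrical $(\mf_t)$-Wiener process on a separable Hilbert space $\mathfrak U$. Its paths are continuous in a Hilbert space $\mathfrak U_0$ into which $\mathfrak U$ has a Hilbert--Schmidt embedding. The coefficient $\Phi$ maps $L^2(\mt)$ into the space $L_2=L_2(\mathfrak U;L^2(\mt))$ of Hilbert--Schmidt operators, and we assume
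\begin{equation}\label{eq:Phi}
\|\Phi(0)\|_{L_2}\le L_\Phi,\qquad\|\Phi(y)-\Phi(z)\|_{L_2}\le L_\Phi\|y-z\|_2 .
\end{equation}
The superposition operators considered in \cite{BG} satisfy \eqref{eq:Phi}.

\subsection{Martingale solutions}
The data are described by a Borel probability measure $\Lambda$ on $L^2_{\Div}(\mt)\times L^2(Q)\times L^1(Q)$, with moments
\[
C_r(\Lambda)=\int\big(\|v_0\|_2^{2r}+\|f\|_{L^2(Q)}^{2r}\big)\dd\Lambda(v_0,f,p).
\]
For continuous exponents the following is \cite[Definition 2.1]{BG}.

\begin{definition}[Weak martingale solution]\label{def:sol}
A weak martingale solution to \eqref{eq:sys} with data $\Lambda$ consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and progressively measurable processes $v,f,p$ such that
\begin{enumerate}
\item $v\in C_w([0,T];L^2_{\Div}(\mt))$ and $\ep(v)\in L^{p(\cdot)}(Q)$ almost surely;
\item $(v(0),f,p)$ has law $\Lambda$;
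\item for all $\varphi\in C^\infty_{\Div}(\mt)$ and $t\in[0,T]$, almost surely,
\[
(v(t)-v(0),\varphi)=\int_0^t\Big[\big(v\otimes v-S_p(\ep(v)),\ep(\varphi)\big)+(f,\varphi)\Big]\dd s+\int_0^t(\Phi(v)\dd W,\varphi).
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Continuous exponents]\label{thm:main}
Let $n\in\{2,3\}$, assume \eqref{eq:Phi}, and let $C_1(\Lambda)<\infty$. Suppose that, $\Lambda$-almost surely, $p$ is continuous on $\overline Q$ and satisfies \eqref{eq:p}. Then \eqref{eq:sys} has a weak martingale solution with data $\Lambda$ such that, for all $r\ge1$,
\begin{equation}\label{eq:energy}
\E\bigg[\sup_{t\le T}\|v(t)\|_2^2+\int_Q|\ep(v)|^{p}\dd x\dd t\bigg]^r\le c\,\big(1+C_r(\Lambda)\big).
\end{equation}
The constant depends only on $r$, $T$, $\mu$ and $L_\Phi$.
\end{theorem}

Continuity serves only to separate two level sets of $p$ near $\frac65$. The next definition records what the proof needs.

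\begin{definition}[Admissible exponent]\label{def:adm}
Let $p$ be a progressively measurable exponent satisfying \eqref{eq:p}. If $n=2$, every such $p$ is admissible. If $n=3$, we call $p$ admissible provided the following holds.
\begin{enumerate}
\item There are $\alpha\in(0,1]$ and disjoint, deterministic, relatively open sets $Q_1,\dots,Q_I\subset\overline Q$ such that $\Sigma=\overline Q\setminus\bigcup_iQ_i$ satisfies $|\{\dist(\cdot,\Sigma)\le h\}|\le c\,h^\alpha$ for all $h>0$.
\item There are $p_0>\frac65$ and adapted random fields $\zeta_i\in C(\overline Q;[0,1])$ such that, almost surely and almost everywhere in $Q_i$,
\[
p\le p_1\quad\text{where }\zeta_i>0,\qquad p\ge p_0\quad\text{where }\zeta_i<1 .
\]
\end{enumerate}
Here
\begin{equation}\label{eq:p1}
p_1=\frac65+\frac{\beta}{10^{5}m^2},\qquad\beta=\frac\alpha8\min\Big\{1-\frac1{p^-},\frac16\Big\}.
\end{equation}
\end{definition}

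\begin{theorem}[Admissible exponents]\label{thm:main2}
Let $n\in\{2,3\}$ and assume \eqref{eq:Phi}. On a stochastic basis with Wiener process $W$, let $v_0$ be $\mf_0$-measurable, $f$ progressively measurable and $p$ admissible. Suppose that the law $\Lambda$ of $(v_0,f,p)$ satisfies $C_1(\Lambda)<\infty$. Then \eqref{eq:sys} has a weak martingale solution $(\tilde v,\tilde f,\tilde p,\tilde W)$ which satisfies \eqref{eq:energy} for all $r\geq1$, and for which $(\tilde v(0),\tilde f,\tilde p,\tilde W)$ has the same law as $(v_0,f,p,W)$.
\end{theorem}

\begin{remark}\label{rem:ex}
Let $n=3$ and let $Q_1,\dots,Q_I$ be as in Definition~\ref{def:adm}(a). Suppose that $p$ agrees on each $Q_i$ with an adapted field $\hat p_i\in C(\overline Q)$. Then $p$ is admissible: choose any $p_0\in(\frac65,p_1)$ and
\[
\zeta_i=\min\Big\{1,\frac{(p_1-\hat p_i)_+}{p_1-p_0}\Big\}.
\]
So jumps of any size, in time or space, are allowed along a set of upper box dimension less than $4$. Taking $I=1$, $Q_1=\overline Q$ and the product of $\Lambda$ with the Wiener measure, we see that Theorem~\ref{thm:main2} implies Theorem~\ref{thm:main}. No regularity of $p$ is needed on a piece $Q_i$ on which $p\le p_1$ or $p\ge p_0$, since there we can take $\zeta_i\equiv1$ or $\zeta_i\equiv0$.
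\end{remark}

\begin{remark}
We do not prove existence for all measurable exponents in three dimensions. The case left open is $p^-\le\frac65<p^+$ with level sets that cannot be separated as in Definition~\ref{def:adm}. Moreover, the vortices carry energy of their own. We obtain \eqref{eq:energy}, as in \cite{BG}, but we do not claim the Leray--Hopf energy inequality.
\end{remark}

\section{Vortex approximation}\label{sec:approx}

We work under the assumptions of Theorem~\ref{thm:main2}. By decreasing $p^-$ and $p_0$ we may assume $p^-\le\frac65$ and $p_0\le p_1$. If $n=2$ we set $p_0=p^-$, $Q_1=\overline Q$, $\alpha=1$ and $\zeta_1\equiv0$. Then no vortex is ever launched, and all terms involving vortices vanish. In both dimensions $\gamma_0:=\gamma(p_0)\in(0,\frac12]$.

\subsection{Averages and vortices}
Fix a smooth non-increasing function $\theta$ with $\theta=1$ on $[0,\frac12]$ and $\theta=0$ on $[1,\infty)$. Then $\eta(y)=-\theta'(|y|)/(|\mathbb S^{n-1}||y|^{n-1})$ is a radial mollifier. We write $\eta_h=h^{-n}\eta(\cdot/h)$ and $[u]_h=\eta_h*u$.

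\begin{lemma}\label{lem:av}
Let $0<h<\frac12$ and $\cK_h(y)=2|\mathbb S^{n-1}|^{-1}|y|^{1-n}1_{B_h}(y)$. If $u\in W^{1,1}_{\Div}(\mt)$ and $\chi$ is a radial probability density supported in $\overline B_h$, then
\[
|u-\chi*u|\le\cK_h*|\ep(u)| .
\]
Moreover, $\|\cK_h\|_1=2h$, and $\|\cK_h*g\|_2\le c(s)h^{\gamma(s)}\|g\|_s$ for $\frac{2n}{n+2}<s\le2$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. The derivative in $\rho$ of the mean of $u$ over $\partial B_\rho(x)$ equals $|\partial B_\rho|^{-1}\int_{B_\rho(x)}\Delta u$. Since $\Delta u=2\Div\ep(u)$, it is bounded by twice the mean of $|\ep(u)|$ over $\partial B_\rho(x)$. Integration in $\rho$ proves the first claim. The bounds for $\cK_h$ follow from direct computation and Young's inequality.
\end{proof}

In particular,
\begin{equation}\label{eq:twice}
\big\|[u]_h-[[u]_h]_{h'}\big\|_2\le c\,(h'/h)\|u\|_2 .
\end{equation}
The next lemma provides a compactly supported version of Hill's vortex. Let $\psi(y)=\frac{15}{8\pi}(1-|y|^2)_+$, which is a probability density on $\R^3$, and let $\psi_\rho=\rho^{-3}\psi(\cdot/\rho)$.

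\begin{lemma}\label{lem:hill}
For $e\in\mathbb S^2$ and $L\ge4$ there is a solenoidal Lipschitz field $V=V_{e,L}$ on $\R^3$ with
\begin{align}
V&=2\pi(\psi-\eta_L)e+\nabla P_1,\label{eq:V1}\\
(V-e)\cdot\nabla V&=2\pi(e\cdot\nabla\eta_L)e+G+\nabla P_2 .\label{eq:V2}
\end{align}
The functions $V,G,P_1,P_2$ are supported in $\overline B_L$, and $P_1,P_2$ are Lipschitz. With an absolute constant $c$,
\[
|V(y)|\le c(1+|y|)^{-3},\qquad|\nabla V(y)|\le c(1+|y|)^{-4},\qquad|G|\le cL^{-7}.
\]
\end{lemma}

\begin{proof}
Write $s=|y|$. Let $g(s)=\frac54-\frac34s^2$ for $s\le1$ and $g(s)=\frac12s^{-3}$ for $s\ge1$, so that $g\in C^{1,1}$. Put
\[
H=\curl\big(g(s)\,e\times y\big),\qquad V=\curl\big(\theta(s/L)g(s)\,e\times y\big).
\]
The bounds on $V$ are clear. Every radial function $k$ satisfies
\[
\curl(k\,e\times y)=(3k+sk')e-\nabla(k\,e\cdot y).
\]
This gives \eqref{eq:V1} and $H=2\pi\psi e-\nabla(g\,e\cdot y)$. Hence $\curl H=0$ outside $B_1$. Inside $B_1$ we find $\curl H=\frac{15}2e\times y$ and $H-e=\frac32[(1-2s^2)e+(e\cdot y)y]$. Therefore
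\[
\curl H\times(H-e)=\tfrac{45}8\nabla\big[|e\times y|^2(1-s^2)_+\big],
\]
and so $(H-e)\cdot\nabla H$ is the gradient of a Lipschitz function. Define
\[
G=V\cdot\nabla V-H\cdot\nabla H+\tfrac12\nabla\big[(1-\theta(s/L))|H|^2\big].
\]
This field vanishes for $s<L/2$, where $V=H$. It also vanishes for $s>L$, where $V=0$ and $H$ is irrotational. In between it is bounded by $cL^{-7}$. Since $V-H+2\pi\eta_Le$ is a gradient, \eqref{eq:V2} follows. Finally $\nabla P_2=0$ outside $B_L$, so we can normalise $P_2$ to vanish there.
\end{proof}

We use the scales
\[
a=32m,\quad b=8a,\qquad\ell_q=2^{-b^q},\quad\tau_q=\ell_q^{a},\quad\delta_q=\ell_{q-1}^{\beta},\quad\ell_q^*=\ell_q^{2\beta}.
\]
Note that $\ell_{q+1}=\ell_q^b$ and $\tau_q/\tau_{q+1}\in\N$.

The construction will involve an energy budget $M\ge1$, a lowest level $q_0$ and a highest level $N$. The symbol $\lesssim$ denotes an inequality up to a deterministic constant. This constant may depend on $M$ and on the fixed parameters of the problem, but not on $q$, $q_0$ or $N$. We always assume $q\ge q_0\ge q_*(M)$, where $q_*(M)$ is enlarged finitely many times so that positive powers of $\ell_{q_0}$ absorb such constants.

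A \emph{flight of level $q$} is determined by a starting time $t_0$, a point $x_0\in\mathbb T^3$, a direction $e\in\mathbb S^2$ and a strength $K$ with $\delta_q\le K\lesssim1$. Put $d=\ell_q^4$ and $h=\ell_q^5$, and define the core radius $\rho$ by $2\pi\rho^3d^2=K\tau_q^2$. Let $\vartheta(s)=3s^2-2s^3$. For $t\in[t_0,t_0+\tau_q]$ we evaluate $\vartheta,\vartheta',\vartheta''$ at $(t-t_0)/\tau_q$ and set
\begin{align*}
X&=x_0+d\,\vartheta\,e,& w_q&=\frac d{\tau_q}\,\vartheta'\,V_{e,h/\rho}\Big(\frac{x-X}\rho\Big),\\
R_q&=K(\vartheta')^2\,\eta_h(x-X)\,e\otimes e,& F_q&=\frac Kd\,\vartheta''\,(\psi_\rho-\eta_h)(x-X)\,e .
\end{align*}
These fields are supported in $\overline B_h(X)$. The field $w_q$ is solenoidal, has mean zero and vanishes at both ends of the flight.

\begin{lemma}\label{lem:flight}
Every flight satisfies
\begin{equation}\label{eq:flight}
\partial_tw_q+\Div(w_q\otimes w_q)=\Div R_q+F_q+G_q+\nabla\pi_q,\qquad\|G_q\|_\infty\le\ell_q .
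\end{equation}
With absolute constants $c_0$ and $c$,
\begin{gather}
\|w_q\|_2\le c_0K^{1/2},\qquad\|w_q\|_1\le\ell_q^{a/2},\qquad\|\nabla w_q\|_{p_1}\le cK^{1/2}\delta_q^{-1/4},\label{eq:w1}\\
|w_q|+|\nabla w_q|+|\partial_tw_q|+|F_q|\le\ell_q^{-3a}.\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
Since $2\pi\rho^3=K\ell_q^{2a-8}$, we have $\ell_q^{2a/3}\le\rho\le\ell_q^{a/2}$. Let $\kappa=d\,\vartheta'/\tau_q$, so that $\dot X=\kappa e$ and $2\pi\kappa^2\rho^3=K(\vartheta')^2$. The left-hand side of \eqref{eq:flight} equals
\[
\dot\kappa V+\kappa^2\rho^{-1}(V-e)\cdot\nabla V,
\]
evaluated at $(x-X)/\rho$. Now \eqref{eq:V1} and \eqref{eq:V2} give \eqref{eq:flight}, with $|G_q|\le cK\rho^3h^{-7}\le\ell_q$.

By scaling, the three norms in \eqref{eq:w1} are at most $cK^{1/2}$ times $1$, $\rho^{3/2}\log(h/\rho)$ and $\rho^{-\gamma(p_1)}$, respectively. By \eqref{eq:p1},
\[
\gamma(p_1)\le\tfrac{25}{12}\big(p_1-\tfrac65\big)\le2^{-15}\beta m^{-2}=\frac\beta{4ab}.
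\]
Hence $\rho^{-\gamma(p_1)}\le\ell_q^{-\beta/(4b)}=\delta_q^{-1/4}$. Finally, \eqref{eq:w2} follows from $|\kappa|\le\ell_q^{-a}$, $|\dot\kappa|\le\ell_q^{-2a}$ and $\rho\ge\ell_q^{2a/3}$.
\end{proof}

\subsection{The approximate system}
Fix $N\in\N$, put $\nu=\ell_N^\beta$ and write $\bar v=\int_{\mt}v\dd x$. We solve
\begin{equation}\label{eq:app}
\begin{gathered}
\mathrm dv=\cP\big[\Div\big(S_p(\ep(v))-v\otimes v+E\big)+g\big]\dd t+\cP\Phi(v)\dd W,\qquad v(0)=v_01_{\{\|v_0\|_2\le N\}},\\
E=\nu S_m(\ep(v-w))-R,\qquad g=f^N-\nu|\bar v|^{m-2}\bar v,\qquad f^N=f1_{\{\|f(t)\|_2\le N\}} .
\end{gathered}
\end{equation}
The solenoidal field $w$ and the stress $R$ will be chosen below.

Suppose first that $w$ and $R$ are given and progressively measurable, and that $w$, $\nabla w$ and $R$ are bounded by a deterministic constant. Let $\mathcal A$ be the drift in \eqref{eq:app} and $\mathcal V=W^{1,m}_{\Div}(\mt)$. Then $\mathcal A:\mathcal V\to\mathcal V^*$ is hemicontinuous. With constants depending on $N$ and on this bound,
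\begin{align*}
\av{\mathcal A(y)-\mathcal A(z),y-z}&\le C(1+\|z\|_{\mathcal V}^m)\|y-z\|_2^2,\\
\av{\mathcal A(y),y}&\le C(1+\|y\|_2^2)-C^{-1}\|y\|_{\mathcal V}^m,\\
\|\mathcal A(y)\|_{\mathcal V^*}^{m'}&\le C(1+\|y\|_{\mathcal V}^m)(1+\|y\|_2^2).
\end{align*}
In the first line the convective term is bounded by $\|\nabla z\|_3\|y-z\|_2\|y-z\|_6$. The last factor is absorbed using the strong monotonicity of $S_m$ and the inequalities of Sobolev and Korn. The second line uses $\|y\|_{\mathcal V}\le c(\|\ep(y)\|_m+|\bar y|)$, and the third uses $\mathcal V\subset L^\infty$.

Under these conditions and \eqref{eq:Phi}, the theorem of Liu and R\"ockner \cite[Theorem 1.1]{LR} gives a unique adapted solution $v\in C([0,T];L^2_{\Div})\cap L^m(0,T;\mathcal V)$. All moments of $\sup_t\|v\|_2$ are finite, and It\^o's formula for the squared $L^2$-norm is available. The uniqueness proof also shows that $v$ is determined up to any stopping time by the values of $(w,R)$ up to that time.

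We write $u=v-w$ and introduce the continuous adapted processes
\begin{align*}
\mathcal I(t)&=\int_0^t\Big[(f^N,u)+\tfrac12\|\cP\Phi(v)\|_{L_2}^2\Big]\dd s+\int_0^t(u,\Phi(v)\dd W),\\
Z(t)&=1+\|v_0\|_2^2+\int_0^t\|f\|_2^2\dd s+\sup_{s\le t}|\mathcal I(s)|+\Big\|\int_0^\cdot\Phi(v)\dd W\Big\|_{C^{1/4}([0,t];L^2)}^2,\\
o_q(t)&=\max_i\,\sup\big\{|\zeta_i(s,x)-\zeta_i(s',x')|:\ s,s'\le t,\ |(s,x)-(s',x')|\le6\ell_q\big\}.
\end{align*}
The last term in $Z$ is continuous in $t$ because the stochastic integral has $C^{1/3}$ paths.

\subsubsection*{The feedback rule}
We define $(w,R)$ on a \emph{period} which starts at a stopping time $\sigma$ and has budget $M$ and lowest level $q_0\geq q_*(M)$. For $t\ge\sigma$ let $t_q=t_q(t)$ be the last point of the grid $\sigma+\tau_q\N_0$ not exceeding $t$. The zone of level $q$ is the compact set
\begin{align*}
D_q=D_q(t)=\bigcup_i\Big\{x:\ &(t_q,x)\in Q_i,\quad\dist((t_q,x),\Sigma)\ge6\ell_q,\\
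&\dist\big(x,\{\zeta_i(t_{q_0},\cdot)\ge\tfrac12\}\big)\le4\textstyle\sum_{q_0\le j<q}\ell_j\Big\},
\end{align*}
where the distance to the empty set is infinite. Let $D_q'$ be the closed $2\ell_q$-neighbourhood of $D_q$. As long as $o_{q_0}(t)\le\frac14$, the zones have the following properties.
\begin{enumerate}[label={\rm(Z\arabic*)}]
\item The closed $4\ell_q$-neighbourhood of $D_q$ is contained in $D_{q+1}$.
\item We have $p(t,\cdot)\le p_1$ a.e.\ on $D'_q$.
\item If $x\notin D_q$ and $\dist((t,x),\Sigma)\ge7\ell_q$, then $p(t,\cdot)\ge p_0$ a.e.\ on $B_{\ell_q}(x)$.
\end{enumerate}
Here (Z2) and (Z3) hold for a.e.\ $t$. To verify these properties, note that $\tau_q\le\ell_q$ and that a ball which misses $\Sigma$ lies in a single $Q_i$. In (Z2) the corresponding $\zeta_i$ is at least $\frac14$. In (Z3) we have $\zeta_i(t_{q_0},x)<\frac12$, and so $\zeta_i(t,\cdot)<\frac34$ on the ball.

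Define
\[
\lambda_q(t)=\max_{D_q}\big|\ep([u(t)]_{\ell_q})\big|,\qquad\Gamma_q=\lambda_q(t_q),\qquad\Theta_q(t)=\big\|[u(t)]_{\ell_{q+1}}-[u(t)]_{\ell_q}\big\|_{L^2(D_q')},
\]
with the value $0$ if $D_q$ is empty. The strengths are
\begin{equation}\label{eq:K}
K_{q_0}=\delta_{q_0},\qquad K_{q+1}=\delta_{q+1}+24c_0K_q^{1/2}\,\Theta_q(t_{q+1}).
\end{equation}
Both $\Gamma_q$ and $K_q$ are constant between consecutive grid times of level $q$. For $q_0\le q\le N$ we launch at each grid time $t_q$ a flight of level $q$ and strength $K_q$. Its point and direction form an $\mf_{t_q}$-measurable minimiser of
\[
J_q(x,e)=\int_0^1\vartheta'(s)^2\;e\cdot\ep\big([u(t_q)]_{\ell_q^5}\big)\big(x+\ell_q^4\vartheta(s)e\big)e\dd s,\qquad\dist(x,D_q)\le\ell_q,\quad e\in\mathbb S^2 .
\]
Such a minimiser exists by the measurable selection theorem. If $D_q$ is empty, there is no flight and $w_q,R_q,F_q,G_q$ are zero. The rule is not circular, since a flight vanishes at its starting time. We set
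\[
w=\sum_{q_0\le q<N}w_q,\qquad R=R_N .
\]
So at the highest level there is no vortex, and its stress is inserted into \eqref{eq:app} directly. If $q_0>N$, then $w=0$ and $R=0$.

The dissipation rate and the energy of the period are
\begin{align*}
\cD&=\big(S_p(\ep(v)),\ep(v)\big)+\nu\big(S_m(\ep(u)),\ep(u)\big)+\sum_{q_0\le q\le N}K_q\Gamma_q,\\
\cE(t)&=\|u(t)\|_2^2+\int_\sigma^t\cD\dd s .
\end{align*}
The period ends at the stopping time
\begin{equation}\label{eq:stop}
\sigma'=T\wedge\inf\big\{t\ge\sigma:\ Z(t)\ge M\ \text{ or }\ o_{q_0}(t)\ge\tfrac14\ \text{ or }\ \cE(t)\ge12M\big\}.
\end{equation}
At that time all flights are aborted. Thus $w$ and $u$ may jump between periods, whereas $v$ is continuous.

Before $\sigma'$ we have $\Theta_q\le2\sqrt{12M}$. Hence \eqref{eq:K} gives $\delta_q\le K_q\lesssim1$, as required for a flight. In particular $w$, $\nabla w$ and $R$ have deterministic bounds. The coupled problem is solved by induction over the at most $T/\tau_N+1$ grid times of level $N$. At each of them the rule determines $(w,R)$ until the next one. We extend $(w,R)$ by zero, solve \eqref{eq:app}, and keep the solution up to the next grid time or up to $\sigma'$, whichever comes first.

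\subsection{A priori estimates}
The following pathwise statement is the core of the proof.

\begin{proposition}\label{prop:key}
There is an absolute constant $A\ge12$ with the following property. Let $q_0\ge q_*(M)$, $\sigma<\sigma'$ and $\|v(\sigma)\|_2^2\le M$. Then for all $s,t\in[\sigma,\sigma']$ and all $j\ge q_0$,
\begin{gather}
\cE(t)\le11M,\qquad\|v(t)\|_2^2\le AM,\label{eq:key1}\\
\|v(t)-v(s)\|_{-3,2}\lesssim|t-s|^{1/m},\label{eq:key2}\\
\int_\sigma^{\sigma'}\big\|[v]_{\ell^*_{j+1}}-[v]_{\ell^*_j}\big\|_2\dd t\lesssim(\ell_j^*)^{\gamma_0},\label{eq:key3}\\
\int_\sigma^{\sigma'}\|R\|_1\dd t\lesssim\delta_N,\qquad\|R\|_\infty\lesssim\ell_N^{-15}.\label{eq:key4}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:stop}, throughout the period we have $Z\le M$, $\|u\|_2\lesssim1$ and $\int_\sigma^{\sigma'}\cD\dd t\lesssim1$, and (Z1)--(Z3) hold.

\emph{Step 1: Size of the vortices.} Let $q_0\le q<N$ and $y=[u]_{\ell_{q+1}}$. By Lemma~\ref{lem:av} and (Z1), $|y-[y]_{\ell_q}|\le2\ell_q\lambda_{q+1}$ on $D_q'$. By \eqref{eq:twice}, $\|[y]_{\ell_q}-[u]_{\ell_q}\|_2\lesssim\ell_q$. Hence
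\begin{equation}\label{eq:Theta}
\Theta_q(t)\lesssim\ell_q\big(1+\lambda_{q+1}(t)\big).
\end{equation}
Inserting this into \eqref{eq:K} gives $K_q\lesssim\delta_q+\ell_{q-1}\Gamma_q$ for $q_0\le q\le N$. We multiply by $K_q$ and use $K_q\Gamma_q\le\cD$ and $\ell_{q-1}\le\delta_q^2$. This yields
\[
K_q\lesssim\delta_q(1+\cD)^{1/2}.
\]
Now \eqref{eq:key4} follows from the definition of $R_N$. Summing \eqref{eq:w1} over $q$, we also obtain
\begin{equation}\label{eq:cost}
\|w\|_2+\|\nabla w\|_{p_1}\lesssim\delta_{q_0}^{1/4}(1+\cD)^{1/4}.
\end{equation}

\emph{Step 2: Regularity in time.} By \eqref{eq:S} and \eqref{eq:cost},
\[
\|S_p(\ep(v))\|_1+\|v\otimes v\|_1+\|E\|_1\lesssim(1+\cD)^{1/m'}.
\]
The remaining terms in \eqref{eq:app} are controlled by $Z\le M$ and $|\bar v|=|\bar u|\lesssim1$. Since $W^{3,2}\subset C^1$ and $m\ge4$, H\"older's inequality gives \eqref{eq:key2}.

Let $z_q=\sum_{q_0\le j<q}w_j$ for $q\le N$. By \eqref{eq:w2} and $b=8a$,
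\begin{equation}\label{eq:z}
|z_q|+|\nabla z_q|+|\partial_tz_q|\le\ell_q^{-1}.
\end{equation}
Moreover $\|w-z_q\|_1\le2\ell_q^{a/2}$ by \eqref{eq:w1}. Therefore
\[
\|u(t)-u(t_q)\|_{-3,2}\lesssim\tau_q^{1/m}+\ell_q^{-1}\tau_q+\ell_q^{a/2}\lesssim\ell_q^{32}.
\]
Since $\|[y]_h\|_{C^1}\le ch^{-6}\|y\|_{-3,2}$, we conclude that
\begin{equation}\label{eq:frozen}
\big\|[u(t)]_h-[u(t_q)]_h\big\|_{C^1}\le\ell_q\qquad\text{for }\ell_q^5\le h<\tfrac12 .
\end{equation}
In particular,
\begin{equation}\label{eq:frozen2}
\lambda_q(t)\le\Gamma_q+\ell_q\le\delta_q^{-1}(1+\cD),\qquad|\Theta_q(t)-\Theta_q(t_{q+1})|\le2\ell_{q+1},
\end{equation}
for $q\le N$ and $q<N$, respectively.

\emph{Step 3: High frequencies in the zones.} By \eqref{eq:Theta} and \eqref{eq:frozen2}, $\Theta_j\lesssim\ell_j^{1-\beta}(1+\cD)$. Also $\mu\nu\|\ep(u)\|_2^2\le\cD$. The zones increase with the level, so for $q_0\le q\le N$
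\begin{equation}\label{eq:high}
\big\|u-[u]_{\ell_q}\big\|_{L^2(D_q)}\le\sum_{q\le j<N}\Theta_j+2\ell_N\|\ep(u)\|_2\lesssim\ell_q^{1/2}(1+\cD).
\end{equation}

\emph{Step 4: The energy balance.} Since $u$ and $w$ are solenoidal,
\[
\big(v\otimes v,\ep(u)\big)=\big(w\otimes w,\ep(u)\big)-\big(u\otimes u,\ep(w)\big).
\]
We expand $w\otimes w=\sum_q(w_q\otimes w_q+w_q\otimes z_q+z_q\otimes w_q)$ and use \eqref{eq:flight}. It\^o's formula for $\|u\|_2^2$ then gives
\begin{equation}\label{eq:ito}
\begin{aligned}
\tfrac12\|u(t)\|_2^2&+\int_\sigma^t\Big[\big(S_p(\ep(v)),\ep(v)\big)+\nu\big(S_m(\ep(u)),\ep(u)\big)\Big]\dd s\\
&\le\tfrac12\|v(\sigma)\|_2^2+\mathcal I(t)-\mathcal I(\sigma)+\int_\sigma^t\big(S_p(\ep(v)),\ep(w)\big)\dd s\\
&\quad+\sum_{q_0\le q\le N}\int_\sigma^t\big(R_q,\ep(u)\big)\dd s+\sum_{q_0\le q<N}\int_\sigma^t\big[\mathcal N_q(u)-(G_q,u)\big]\dd s,
\end{aligned}
\end{equation}
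where
\[
\mathcal N_q(y)=-(F_q,y)+2\big(w_q\otimes z_q,\ep(y)\big)-\big(y\otimes y,\ep(w_q)\big).
\]
We have dropped the term $-\nu|\bar u|^m\le0$ on the right-hand side.

\emph{Step 5: The flights dissipate energy.} Consider a flight of level $q$, and write $y=[u(t_q)]_{\ell_q}$. Let $x_*\in D_q$ be a point where $|\ep(y)|=\Gamma_q$. The matrix $\ep(y)(x_*)$ is symmetric and trace-free. It therefore has a unit eigenvector $e_*$ with eigenvalue at most $-\Gamma_q/\sqrt6$. The average of $J_q(\cdot,e_*)$ with weight $\eta_{\ell_q}(x_*-\cdot)$ equals
\[
\int_0^1\vartheta'(s)^2\;e_*\cdot[\ep(y)]_{\ell_q^5}\big(x_*+\ell_q^4\vartheta(s)e_*\big)e_*\dd s .
\]
We have $\|\nabla^2y\|_\infty\lesssim\ell_q^{-7/2}$ and $\int_0^1(\vartheta')^2=\frac65$. Consequently
\[
\min J_q+\tfrac13\Gamma_q\lesssim\ell_q^{1/2}.
\]
During the flight, $(R_q,\ep(u))=K_q(\vartheta')^2\,e\cdot\ep([u]_{\ell_q^5})(X)e$. By \eqref{eq:frozen}, its integral over a completed flight is at most $\tau_qK_q(\min J_q+c\ell_q)$. At time $t$ at most one flight of level $q$ is incomplete. Over this flight the integral of $|(R_q,\ep(u))|+K_q\Gamma_q$ is $\lesssim\tau_q\ell_q^{-25/2}\le\ell_q$. Summing over the flights, we find
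\begin{equation}\label{eq:diss}
\int_\sigma^t\Big[\big(R_q,\ep(u)\big)+\tfrac13K_q\Gamma_q\Big]\dd s\lesssim\ell_q^{1/2}.
\end{equation}

\emph{Step 6: Level $q+1$ dominates the errors of level $q$.} Let $q_0\le q<N$ and $y=[u]_{\ell_{q+1}}$. The fields $w_q$ and $F_q$ are supported in $D_q'\subset D_{q+1}$. We integrate by parts in the middle term of $\mathcal N_q$ and use \eqref{eq:w2}, \eqref{eq:z} and \eqref{eq:high}. As $\ell_{q+1}^{1/2}=\ell_q^{4a}$, we obtain
\[
|\mathcal N_q(u)-\mathcal N_q(y)|\lesssim\ell_q^{-3a-1}\|u-y\|_{L^2(D_{q+1})}\lesssim\ell_q(1+\cD).
\]
It remains to estimate the three terms of $\mathcal N_q(y)$. By Lemma~\ref{lem:av}, with $d=\ell_q^4$ and $h=\ell_q^5$,
\[
|(F_q,y)|\le\frac{6K_q}d\big|(\psi_\rho*y-\eta_h*y)(X)\big|\le24K_q\frac hd\lambda_{q+1}\lesssim\ell_q\lambda_{q+1}.
\]
Next, $|(w_q\otimes z_q,\ep(y))|\le\|w_q\|_1\|z_q\|_\infty\lambda_{q+1}\le\ell_q\lambda_{q+1}$. For the last term, integration by parts gives $-(y\otimes y,\ep(w_q))=2(y\otimes w_q,\ep(y))$. We split $y=[u]_{\ell_q}+(y-[u]_{\ell_q})$ and use $\|[u]_{\ell_q}\|_\infty\lesssim\ell_q^{-3/2}$ together with \eqref{eq:w1}. This shows
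\[
\|y\otimes w_q\|_1\le\ell_q+c_0K_q^{1/2}\Theta_q(t).
\]
By \eqref{eq:frozen2} and \eqref{eq:K}, there is thus a constant $C\lesssim1$ with
\[
|\mathcal N_q(y)|\le\Big(C\ell_q+2c_0K_q^{1/2}\Theta_q(t_{q+1})\Big)\lambda_{q+1}\le\tfrac1{12}K_{q+1}(\Gamma_{q+1}+\ell_{q+1}).
\]
Here we used $C\ell_q\le\delta_{q+1}/12$. Since also $|(G_q,u)|\lesssim\ell_q$, we arrive at
\begin{equation}\label{eq:err}
\int_\sigma^t\Big[\mathcal N_q(u)-(G_q,u)-\tfrac1{12}K_{q+1}\Gamma_{q+1}\Big]\dd s\lesssim\ell_q .
\end{equation}

\emph{Step 7: Proof of \eqref{eq:key1}.} By (Z2), $p\le p_1$ on the support of $w$. So \eqref{eq:S} and \eqref{eq:cost} give
\[
\big|\big(S_p(\ep(v)),\ep(w)\big)\big|\lesssim(1+\cD)^{1/p_1'}\|\nabla w\|_{p_1}\lesssim\delta_{q_0}^{1/4}(1+\cD).
\]
We insert this bound, \eqref{eq:diss} and \eqref{eq:err} into \eqref{eq:ito}. As $\frac13-\frac1{12}=\frac14$ and $|\mathcal I|\le M$, it follows that
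\[
\tfrac14\cE(t)-\tfrac52M\lesssim\delta_{q_0}^{1/4}.
\]
Hence $\cE\le11M$ if $q_*(M)$ is large.

To bound $v$ we need a bound for $\sum_qK_q$ at every time. By \eqref{eq:K}, \eqref{eq:frozen2} and Young's inequality,
\[
K_{q+1}\le\tfrac12K_q+c\,\delta_{q+1}+c\,\Theta_q(t)^2
\]
with an absolute constant $c$. The Fourier transform $\hat\eta$ is a radial Schwartz function with $|\hat\eta|\le1$. Therefore, uniformly in the frequency $k$,
\[
\sum_q|\hat\eta(\ell_{q+1}k)-\hat\eta(\ell_qk)|^2\le2\int_0^\infty\Big|\frac{\mathrm d}{\mathrm ds}\hat\eta(sk)\Big|\dd s\le c .
\]
Plancherel's theorem gives $\sum_q\Theta_q(t)^2\le c\|u(t)\|_2^2$, and so $\sum_qK_q\le cM$. Finally,
\[
\|w\|_2^2\le\sum_q\big(\|w_q\|_2^2+2\|z_q\|_\infty\|w_q\|_1\big)\le cM .
\]
These constants are absolute, so $\|v\|_2^2\le AM$.

\emph{Step 8: Proof of \eqref{eq:key3}.} For $w$ in place of $v$ the estimate follows from Lemma~\ref{lem:av}, \eqref{eq:cost} and $p_0\le p_1$. It remains to bound $U_j=\|[u]_{\ell^*_{j+1}}-[u]_{\ell^*_j}\|_2$. If $j\ge N$, then
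\[
U_j\le4\ell_j^*\|\ep(u)\|_2\lesssim(\ell_j^*)^{1/2}\cD^{1/2}.
\]
If $j<N$, let $y=[u]_{\ell_{j+1}}$. By \eqref{eq:twice} and Lemma~\ref{lem:av},
\[
U_j\lesssim\ell_j^*+\big\|[y]_{\ell^*_{j+1}}-[[y]_{\ell^*_{j+1}}]_{\ell^*_j}\big\|_2\le\ell_j^*+\big\|\cK_{\ell_j^*}*\eta_{\ell^*_{j+1}}*|\ep(y)|\big\|_2 .
\]
Write $|\ep(y)|=g_1+g_2+g_3$. Here $g_1$ is the part on $D_{j+1}$, $g_2$ is the part outside $D_{j+1}$ where $\dist((t,x),\Sigma)\ge7\ell_{j+1}$, and $g_3$ is the rest. Then
\[
U_j\lesssim\ell_j^*\big(1+\|g_1\|_\infty\big)+(\ell_j^*)^{\gamma_0}\|g_2\|_{p_0}+(\ell^*_{j+1})^{-3/2}\|g_3\|_1 .
\]
By \eqref{eq:frozen2}, $\|g_1\|_\infty\le(\ell_j^*)^{-1/2}(1+\cD)$. By (Z3), \eqref{eq:S} and \eqref{eq:cost}, $\|g_2\|_{p_0}\lesssim1+\cD$. Finally, the norm of $\ep(u)$ in $L^{p^-}((\sigma,\sigma')\times\mt)$ is $\lesssim1$. H\"older's inequality on the $8\ell_{j+1}$-neighbourhood of $\Sigma$ therefore gives
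\[
\int_\sigma^{\sigma'}\|g_3\|_1\dd t\lesssim\ell_{j+1}^{\alpha(1-1/p^-)}=(\ell_{j+1}^*)^4 .
\]
Since $\gamma_0\le\frac12$, this proves \eqref{eq:key3}.
\end{proof}

We now join periods with growing budgets. The fields $\zeta_i$ are almost surely uniformly continuous. So there are integers $q_1<q_2<\dots$, independent of $N$, with
\[
q_k\ge q_*(A^k),\qquad\PP\big(o_{q_k}(T)\ge\tfrac14\big)\le e^{-k^2}.
\]
Let $\sigma_0=0$. The $k$-th period starts at $\sigma_{k-1}$, has budget $A^k$ and lowest level $q_k$, and ends at a time we call $\sigma_k$. Only the finitely many periods with $q_k\le N$ contain flights, and afterwards $w=0$ and $R=0$. This defines a solution $v^N$ of \eqref{eq:app} on $[0,T]$, together with $E^N$, $g^N$ and $Z^N$.

\begin{theorem}\label{thm:apriori}
The processes $v^N$ satisfy \eqref{eq:energy} uniformly in $N$, and $\sup_N\E Z^N(T)<\infty$. There is $s>1$ such that their laws are tight on $L^{2s}(Q)\cap C([0,T];W^{-4,2}(\mt))$, and such that $E^N\to0$ in $L^s(Q)$ and $g^N\to f$ in $L^2(Q)$ in probability.
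\end{theorem}

\begin{proof}
We omit the index $N$. Proposition~\ref{prop:key} applies to every period of positive length. Indeed, if the $k$-th period is the first such period, then $\|v(0)\|_2^2\le Z(0)\le A^k$. For later periods $\|v(\sigma_{k-1})\|_2^2\le A^k$ follows inductively from \eqref{eq:key1}. So the third condition in \eqref{eq:stop} never ends a period of positive length. It can hold at the start of the $k$-th period only if $\sigma_{k-1}=0$ and $Z(0)\ge A^k$. Put
\[
Y=\sum_kA^k1_{\{o_{q_k}(T)\ge1/4\}},\qquad \Xi(t)=Z(t)+Y .
\]
We have shown that $\sigma_k<T$ implies $A^k\le\Xi(\sigma_k)$. Moreover $\E Y^r\le c(r)$ for every $r$. In particular $\sigma_k=T$ for large $k$, almost surely. If $\sigma_{k-1}<t\le\sigma_k$, then $A^{k-1}\le\Xi(t)$. Summing \eqref{eq:key1} over the periods gives
\begin{equation}\label{eq:Xi}
\sup_{[0,t]}\big(\|u\|_2^2+\|v\|_2^2\big)+\int_0^t\cD\dd s\le c\,\Xi(t)
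\end{equation}
with an absolute constant.

Let $C_r(\Lambda)<\infty$ and $j=\max\{4,r\}$. By \cite[Lemma 2.1]{FG} and the embedding $W^{2/5,2j}\subset C^{1/4}$, every progressively measurable $\Psi$ satisfies
\[
\E\Big\|\int_0^\cdot\Psi\dd W\Big\|_{C^{1/4}([0,T];L^2)}^{2j}\le c\,\E\int_0^T\|\Psi\|_{L_2}^{2j}\dd s .
\]
This applies to stopped integrands. By Lenglart's inequality \cite[Chapter IV, \S4]{RY}, it therefore remains true with both random variables raised to the power $r/j\le1$. We combine it with the Burkholder--Davis--Gundy inequality for $\mathcal I$, with \eqref{eq:Phi} and with \eqref{eq:Xi}. Since $\Xi$ is non-decreasing, Young's inequality gives
\begin{align*}
\E\,\Xi(t)^r&\le c(1+C_r(\Lambda))+c\,\E\Big(\int_0^t\Xi^j\dd s\Big)^{r/j}\\
&\le c(1+C_r(\Lambda))+\tfrac12\E\,\Xi(t)^r+c\int_0^t\E\,\Xi^r\dd s .
\end{align*}
For fixed $N$ all terms are finite. Gronwall's lemma yields $\E\,\Xi(T)^r\le c(1+C_r(\Lambda))$. Now \eqref{eq:energy} follows from \eqref{eq:Xi} and \eqref{eq:S}. Furthermore $\PP(\sigma_k<T)\le cA^{-k}$, uniformly in $N$.

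It thus suffices to prove the remaining claims on the event $\{\sigma_k=T\}$ for fixed $k$. There \eqref{eq:key1}--\eqref{eq:key4} hold on $[0,T]$ with constants $c_k$. By the Arzel\`a--Ascoli theorem, $v$ lies in a fixed compact subset of $C([0,T];W^{-4,2})$, and each $[v]_h$ lies in a fixed compact subset of $C(\overline Q)$. For $j\ge q_k$ the difference $[v]_{\ell^*_{j+1}}-[v]_{\ell^*_j}$ is bounded by $c_k(\ell_j^*)^{\gamma_0/2}$ in $L^2(Q)$ and by $c_k(\ell_j^*)^{-3b/2}$ in $L^\infty(Q)$. By interpolation these differences have summable bounds in $L^{2s}(Q)$ if $s>1$ is close to $1$. Hence $v$ lies in a fixed compact subset of $L^{2s}(Q)$.

Similarly, \eqref{eq:key4} gives $\|R\|_{L^s(Q)}^s\le c_k\ell_N^{\beta/b-15(s-1)}$, which tends to zero for $s$ close to $1$. The choice of $s$ does not depend on $k$. Finally, $\|\nu S_m(\ep(u))\|_{L^{m'}(Q)}\le c_k\nu^{1/m}$ by \eqref{eq:S}, and $|g-f^N|\le c_k\nu$.
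\end{proof}

\section{Analytically weak solutions}\label{sec:weak}

\subsection{Strong convergence of symmetric gradients}
The following deterministic lemma needs no regularity of the exponent. Its proof takes place at the level of Young measures, where the exponent is a constant at almost every point.

\begin{lemma}\label{lem:strong}
Let $s>1$. For $j\in\N$ let $p^j:Q\to[p^-,p^+]$ be measurable, let $y^j$ be solenoidal, and let $\xi^j,G^j$ be symmetric matrix fields with
\[
\partial_ty^j=\cP\Div\big(S_{p^j}(\xi^j)+G^j\big)\ \text{ in the sense of distributions},\qquad\sup_j\int_Q|\xi^j|^{p^j}\dd x\dd t<\infty .
\]
Suppose that $p^j\to p$ a.e., and that $(y^j)$, $(G^j)$ and $(\ep(y^j)-\xi^j)$ converge in $L^s(Q)$. Then a subsequence of $(\xi^j)$ converges in $L^1(Q)$.
\end{lemma}

\begin{proof}
We may assume $s<\min\{p^-,m'\}$. The fields $\xi^j$ are bounded in $L^{p^-}$, and $S^j=S_{p^j}(\xi^j)$ is bounded in $L^{m'}$. Along a subsequence, $(\xi^j)$ generates a Young measure $(\upsilon_{t,x})$; see \cite{Ba}. We write $\av\cdot$ for integration with respect to $\upsilon_{t,x}$. By lower semicontinuity, $\av{|\xi|^p}<\infty$ a.e. It suffices to show that $\upsilon_{t,x}$ is a Dirac mass for a.e.\ $(t,x)$.

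\emph{Step 1: A unitary multiplier.} We regard $Q$ as a torus, with angular frequencies $(\tau,k)$. For $k\neq0$ let $\Pi(k)$ be the orthogonal projection of symmetric matrices onto $\{k\otimes z+z\otimes k:\ z\cdot k=0\}$. A direct computation shows that $\ep(\cP\Div B)=\frac12\Delta\Pi B$ for symmetric $B$. For $\kappa>0$ let $U$ be the Fourier multiplier with symbol
\[
-\mathrm{Id}+\frac{2\kappa|k|^2}{\kappa|k|^2+2i\tau}\,\Pi(k),
\]
understood as $-\mathrm{Id}$ for $k=0$. The symbol is unitary, so $U$ is an isometry of $L^2(Q)$. By the Marcinkiewicz multiplier theorem, $U$ is bounded on $L^r(Q)$ for $1<r<\infty$, uniformly in $\kappa$. If $y$ is solenoidal and time-periodic with $\partial_t\ep(y)=\frac12\Delta\Pi B$, then comparing Fourier coefficients gives
\begin{equation}\label{eq:cayley}
\kappa\ep(y)+B=U\big(\kappa\ep(y)-B\big).
\end{equation}

For smooth periodic $\varphi$ the commutator $[U,\varphi]$ is compact on $L^s(Q)$. Indeed, the symbol is continuous away from the origin and invariant under $(\tau,k)\mapsto(\lambda^2\tau,\lambda k)$. So its difference from any fixed translate tends to zero at infinity. This gives compactness on $L^2$ when $\varphi$ is a trigonometric polynomial. Interpolation and uniform approximation of $\varphi$ give the general case.

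\emph{Step 2: Localisation.} Let $y^j\to y$ and $G^j\to G$. The fields
\[
B_\pm^j=\kappa\big(\xi^j-\av\xi\big)\pm\big(S^j-\av{S_p(\xi)}\big)
\]
tend weakly to zero in $L^s(Q)$. Given $\varphi\in C_c^\infty(Q)$, choose $\phi\in C_c^\infty(0,T)$ with $\phi\varphi=\varphi$. We subtract the limit equation and apply \eqref{eq:cayley} to $\phi(y^j-y)$, with
\[
B=\phi\big(S^j-\av{S_p(\xi)}+G^j-G\big)+2\phi'\ep\big(\Delta^{-1}(y^j-y)\big).
\]
Here $\Delta^{-1}$ is set to zero on constants. It follows that $\phi B^j_+-U(\phi B^j_-)\to0$ in $L^s(Q)$. We multiply by $\varphi$ and use the compactness of the commutator to obtain
\begin{equation}\label{eq:loc}
\varphi B_+^j-U(\varphi B_-^j)\to0\quad\text{in }L^s(Q).
\end{equation}

\emph{Step 3: Truncation.} For $\lambda\in\N$ let $\xi_\lambda=\xi\min\{1,\lambda/|\xi|\}$, and put
\[
T^j_\pm=\kappa\big(\xi^j_\lambda-\av{\xi_\lambda}\big)\pm\big(S_{p^j}(\xi^j_\lambda)-\av{S_p(\xi_\lambda)}\big).
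\]
These fields are uniformly bounded in $j$. Using the isometry and then \eqref{eq:loc}, we find
\begin{align*}
\int_Q\varphi^2\big(|T_+^j|^2-|T_-^j|^2\big)&=\int_Q\big(\varphi T^j_+-U(\varphi T^j_-)\big):\big(\varphi T^j_++U(\varphi T^j_-)\big)\\
&\le c\Big(\sum_\pm\|\varphi(B_\pm^j-T_\pm^j)\|_{L^s(Q)}+o(1)\Big)\sum_\pm\|\varphi T^j_\pm\|_{L^{s'}(Q)},
\end{align*}
where $c$ does not depend on $\kappa$, $\lambda$ or $\varphi$. All integrands are equi-integrable, so their limits as $j\to\infty$ are given by the Young measure. The left-hand side tends to $2\kappa\int_Q\varphi^2\mathcal C_\lambda$, where
\[
\mathcal C_\lambda=\iint\big(S_p(\xi_\lambda)-S_p(\xi'_\lambda)\big):(\xi_\lambda-\xi'_\lambda)\dd\upsilon(\xi)\dd\upsilon(\xi').
\]
Let $H(\xi)=\kappa|\xi|+|S_p(\xi)|$. By Jensen's inequality,
\[
\kappa\int_Q\varphi^2\mathcal C_\lambda\le c\Big(\int_Q|\varphi|^s\av{H(\xi)^s1_{|\xi|>\lambda}}\Big)^{1/s}\Big(\int_Q|\varphi|^{s'}\av{H(\xi_\lambda)^{s'}}\Big)^{1/s'}.
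\]
Now let $\varphi$ concentrate at a Lebesgue point. At almost every point of $Q$ we obtain, for all $\lambda\in\N$ and all rational $\kappa>0$,
\begin{equation}\label{eq:point}
\kappa\,\mathcal C_\lambda\le c\,\av{H(\xi)^s1_{|\xi|>\lambda}}^{1/s}\av{H(\xi_\lambda)^{s'}}^{1/s'}.
\end{equation}

\emph{Step 4: Choice of $\kappa$.} Fix such a point, with $\av{|\xi|^p}<\infty$. Now $p$ is a number, and we choose a rational $\kappa\in[\lambda^{p-2},2\lambda^{p-2}]$. With $\chi=(1+|\xi|)/\lambda$ we have $H(\xi)\le c\lambda^{p-1}(\chi+\chi^{p-1})$. Since $s\le\min\{p,p'\}$ and $s'\ge\max\{p,p'\}$,
\[
H(\xi)^s1_{|\xi|>\lambda}\le c\lambda^{(p-1)s}\chi^p1_{|\xi|>\lambda},\qquad H(\xi_\lambda)^{s'}\le c\lambda^{(p-1)s'}\chi^p .
\]
The powers of $\lambda$ in \eqref{eq:point} cancel, and we are left with
\[
\mathcal C_\lambda\le c\,\av{(1+|\xi|)^p1_{|\xi|>\lambda}}^{1/s}\av{(1+|\xi|)^p}^{1/s'}\to0\qquad\text{as }\lambda\to\infty .
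\]
By Fatou's lemma and the strict monotonicity of $S_p$, the measure $\upsilon_{t,x}$ is a Dirac mass.
\end{proof}

\subsection{Compactness}
We consider the random variables $\mathbf X^N=(v^N,\ep(v^N),E^N,g^N,p,W)$ in the Polish space
\[
\mathcal X=\big[L^2(Q)\cap C([0,T];W^{-4,2}(\mt))\big]\times L^1(Q)\times L^1(Q)\times L^2(Q)\times L^1(Q)\times C([0,T];\mathfrak U_0).
\]

\begin{proposition}\label{prop:tight}
The laws of $\mathbf X^N$, $N\in\N$, are tight on $\mathcal X$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:apriori}, only $\ep(v^N)$ has to be considered. To remove the noise, let $z^N$ solve
\[
\mathrm dz^N=(\Delta z^N+\cP g^N)\dd t+\cP\Phi(v^N)\dd W,\qquad z^N(0)=0 .
\]
We claim that $(z^N)$ is tight in $L^2(0,T;W^{1,2}(\mt))$. Let $P_J$ be the projection onto spatial frequencies $|k|>J\geq1$. For every stopping time $\tau\le T$, It\^o's formula gives
\[
\E\int_0^\tau\|P_Jz^N\|_{1,2}^2\dd t\le c\,\E\int_0^\tau\Big(\|P_Jf\|_2^2+\|P_J\Phi(v^N)\|_{L_2}^2\Big)\dd t .
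\]
By \eqref{eq:Phi} and Dini's theorem, $\int_0^T\|P_J\Phi(y)\|_{L_2}^2\dd t\to0$ as $J\to\infty$, uniformly for $y$ in compact subsets of $L^2(Q)$. The sequence $(v^N)$ is tight in $L^2(Q)$. So Lenglart's inequality shows that $P_Jz^N\to0$ in $L^2(0,T;W^{1,2})$ in probability, uniformly in $N$. Each of the finitely many remaining Fourier coefficients is bounded in probability in $C^{1/4}([0,T])$, by Theorem~\ref{thm:apriori}. This proves the claim.

The field $y^N=v^N-z^N$ satisfies, pathwise,
\[
\partial_ty^N=\cP\Div\big(S_p(\ep(v^N))+G^N\big),\qquad G^N=E^N-v^N\otimes v^N-2\ep(z^N).
\]
For $s>1$ close to $1$, the quadruples $(p,y^N,G^N,\ep(z^N))$ are tight in $L^1(Q)\times L^s(Q)^3$. Let $\delta>0$. With probability at least $1-\delta$, the quadruple lies in a compact set independent of $N$, and $\int_Q|\ep(v^N)|^p$ is bounded by a constant independent of $N$. By Lemma~\ref{lem:strong}, the set of all corresponding realisations of $\ep(v^N)$, $N\in\N$, is relatively compact in $L^1(Q)$.
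\end{proof}

By the theorems of Prokhorov and Skorokhod, along a subsequence there are random variables
\[
\tilde{\mathbf X}^N=(\tilde v^N,\ep(\tilde v^N),\tilde E^N,\tilde g^N,\tilde p^N,\tilde W^N)
\]
on a complete probability space $(\tilde\Omega,\tilde\mf,\tilde\PP)$ which have the same laws as $\mathbf X^N$ and converge almost surely in $\mathcal X$. By Theorem~\ref{thm:apriori} the limit has the form $(\tilde v,\ep(\tilde v),0,\tilde f,\tilde p,\tilde W)$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We have $(v^N(0),g^N,p,W)\to(v_0,f,p,W)$ in probability. So $(\tilde v(0),\tilde f,\tilde p,\tilde W)$ has the required law. Estimate \eqref{eq:energy} passes to $\tilde v$ by lower semicontinuity and Fatou's lemma. Thus $\tilde v$ is almost surely bounded in $L^2$ and continuous in $W^{-4,2}$, and hence belongs to $C_w([0,T];L^2_{\Div})$.

Let $(\tilde\mf_t)$ be the usual augmentation of the filtration generated by the restrictions of $(\tilde v,\tilde f,\tilde p,\tilde W)$ to $[0,t]$. These processes have progressively measurable representatives, obtained from backward averages in time. The increments of $\tilde W^N$ after time $t$ are independent of $\tilde{\mathbf X}^N|_{[0,t]}$, and independence is preserved in the limit. Hence $\tilde W$ is a cylindrical $(\tilde\mf_t)$-Wiener process.

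By equality of laws, the equation for $v^N$ also holds on the new probability space; see \cite[Theorem 2.9.1]{BFH}. That is, for $\varphi\in C^\infty_{\Div}(\mt)$,
\begin{align*}
(\tilde v^N(t)-\tilde v^N(0),\varphi)&=\int_0^t\big(\tilde v^N\otimes\tilde v^N-S_{\tilde p^N}(\ep(\tilde v^N))-\tilde E^N,\ep(\varphi)\big)\dd s\\
&\quad+\int_0^t(\tilde g^N,\varphi)\dd s+\int_0^t\big(\Phi(\tilde v^N)\dd\tilde W^N,\varphi\big).
\end{align*}
Almost surely $\tilde v^N\otimes\tilde v^N\to\tilde v\otimes\tilde v$ in $L^1(Q)$. The stresses converge to $S_{\tilde p}(\ep(\tilde v))$ in measure on $\tilde\Omega\times Q$. They are bounded in $L^{m'}(\tilde\Omega\times Q)$, so they converge in $L^1$.

By \eqref{eq:Phi}, $\Phi(\tilde v^N)\to\Phi(\tilde v)$ in $L^2(0,T;L_2)$ almost surely. Together with $\tilde W^N\to\tilde W$ in $C([0,T];\mathfrak U_0)$, this implies that the stochastic integrals converge in $L^2(0,T)$ in probability \cite[Lemma 2.1]{DGT}. We obtain the identity in Definition~\ref{def:sol}(c) for almost every $t$. Both sides are continuous in $t$, so it holds for all $t\in[0,T]$.
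\end{proof}

Theorem~\ref{thm:main} now follows from Remark~\ref{rem:ex}.

\end{document}
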